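# Instance-Optimal Testing of Symmetric Properties – Entropy and the Convex Case

Claude

*Autonomous unpublished manuscript*

**Abstract.** Testing of symmetric properties of i.i.d. sources over large alphabets is studied in the instance-optimal setting. Here, a universal test competes with the best test that knows the source up to relabeling. Blanc, Canonne and Waingarten showed that for uniformity the price of universality is polylogarithmic. They asked whether the same is true for high entropy, and suggested that it may be true for every convex symmetric property. We settle both questions. If $n$ samples suffice for the informed test, then $O(n\log^4 n)$ suffice for a universal test of any property defined by the Shannon entropy, a Rényi entropy, the support size, or the distance to uniformity, whatever the alphabet size. On the other hand, there are convex symmetric properties for which every universal test needs $n^{59/56-o(1)}$ samples. Both proofs rest on the square-root grid that Shamir used to bound the redundancy of patterns.

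## 1 Introduction

A property of a source is *symmetric* if it does not depend on the names of the letters. Having entropy at least $H_0$ is an example. The classical theory measures the cost of testing or estimating such a property by the worst source over an alphabet of size $k$. For entropy, at constant accuracy, this cost is of order $k/\log k$ [13], [17], [19]. A particular source, however, may reveal its low entropy after far fewer samples. One would like a single test that notices this about as early as a test designed for that source.

Competition of this kind was introduced by Acharya et al. [1], [2] for deciding whether *two* sources are equal. They showed that matching an informed symmetric test with $n$ samples costs at most $\tilde O(n^{3/2})$ and at least $\tilde\Omega(n^{7/6})$ samples. For a single source, profile maximum likelihood [3] and local moment matching [10] attain worst case rates for many functionals. Hao and Orlitsky [12] compete on every source with the empirical estimator. Instance-dependent bounds for the $\ell_2$ norm appear in [4], [5].

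The work closest to ours is that of Blanc, Canonne and Waingarten [8], who gave a uniformity test that needs $n\,\mathrm{polylog}\,n$ samples whenever the informed test needs $n$. In their discussion of future work, they ask whether an instance-optimal test exists for the property of having high entropy. They add that all convex symmetric properties may conceivably admit a nearly instance-optimal test.

In this paper, we answer the first question positively and refute the general statement. The positive result covers every additive functional whose summand consists of a few smooth pieces, convex or not. The counterexample is a sublevel set of a convex additive functional with many kinks.

The key idea comes from Shamir's analysis of pattern compression [15]. He places the letter probabilities on a grid that is uniform in $\sqrt{p}$, and shows that the grid levels remain distinguishable after the labels are erased. He also describes crowded grid points by their populations, and the remaining letters one by one. Our lower bound uses the levels as addresses that survive relabeling. Our upper bound treats crowded grid cells as unlabeled populations and all other letters individually.

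Section 2 gives the definitions, Section 3 reviews the tools, and Section 4 lists the results. Sections 5 and 6 contain the lower and upper bounds. Each states its theorem, describes the argument, and ends with the proof. Section 7 gives a sequential test, and Sections 8 and 9 conclude. Three technical lemmas are proved in appendices.

## 2 Notation and Definitions

### 2.1 Patterns

Let $\Lambda_k$ be the set of distributions on $\{1,\dots,k\}$. Logarithms are natural. The *pattern* of a sequence is obtained by numbering its letters in order of first occurrence. Let $d_n(p,q)$ be the total variation distance between the laws of the pattern of $n$ i.i.d. samples from $p$ and from $q$. It is nondecreasing in $n$.

The Hellinger distance is defined by $h^2(f,g)=\sum_x(\sqrt{f(x)}-\sqrt{g(x)})^2$. It bounds the total variation distance, and $h^2$ is subadditive over products. Also, $h^2(f,g)$ is at most each of $\|f-g\|_1$ and $\chi^2(f\|g)$.

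### 2.2 Universal Testing

Let $\mathcal P\subseteq\Lambda_k$ be symmetric. Tests may be randomized, and must give each required answer with probability at least $9/10$.

Following [8], $\mathrm{opt}_{\mathcal P}(p)$ is the least number of samples with which some test accepts every $q\in\mathcal P$ and rejects every relabeling of $p$. The *universal cost* $N_{\mathcal P}(n)$ is the least number of samples with which one test accepts every $q\in\mathcal P$ and rejects every $p$ with $\mathrm{opt}_{\mathcal P}(p)\le n$.

A test applied to a uniformly relabeled sample depends only on the pattern. Hence
$$\mathrm{opt}_{\mathcal P}(p)\le n,\ \ q\in\mathcal P\quad\Longrightarrow\quad d_n(p,q)\ge 4/5. \tag{1}$$

### 2.3 Additive Functionals

Let $K\ge1$. A smooth function $\psi$ on $(0,\infty)$ is *$K$-regular* if
$$|\psi^{(j)}(x)|\le K^j\,j!\,x^{2-j}\,|\psi''(x)|\qquad\text{for all } x>0,\ j\ge2. \tag{2}$$
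A function $\varphi:[0,1]\to\mathbb R$ is *$(K,b)$-regular* if there are points $0=t_0<\dots<t_b=1$ such that $\varphi$ agrees with a $K$-regular function on each open interval $(t_{l-1},t_l)$. Its values at the points $t_l$ are arbitrary. We write $F(p)=\sum_{i=1}^k\varphi(p_i)$. The standard examples follow.

| Quantity | $\varphi(x)$ | $(K,b)$ |
|---|---|---|
| Shannon entropy | $-x\log x$ | $(1,1)$ |
| Rényi entropy of order $\alpha>0$, $\alpha\ne1$ | $x^\alpha$ | $(1+\alpha,1)$ |
| Support size | $\mathbf 1\{x>0\}$ | $(1,1)$ |
| Distance to uniformity | $\lvert x-1/k\rvert$ | $(1,2)$ |
| Min-entropy at least $H_0$, i.e., $F=0$ | $(x-e^{-H_0})^+$ | $(1,2)$ |

## 3 Technical Background

### 3.1 Poisson Sampling and the Square-Root Grid

Let $\pi_\lambda$ be the Poisson law with mean $\lambda$. In a *Poisson sample of size $m$*, the letter counts are independent with laws $\pi_{mp_i}$. For $X\sim\pi_\lambda$,
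$$\Pr\{|\sqrt X-\sqrt\lambda|\ge t\}\le2e^{-t^2},\qquad h(\pi_\lambda,\pi_\mu)\le|\sqrt\lambda-\sqrt\mu|. \tag{3}$$
Thus the resolution of a sample is uniform on the square-root scale. This is the principle behind the grids $j^2/n^{1\mp\varepsilon}$ of [15].

We use the following standard facts on the derivatives of $\pi_\lambda$ in $\lambda$. The second is the orthogonality of the Charlier polynomials, for $\lambda>0$.
$$\|\pi_\lambda^{(j)}\|_1\le2^j,\qquad \sum_x\frac{\pi_\lambda^{(i)}(x)\,\pi_\lambda^{(j)}(x)}{\pi_\lambda(x)}=\mathbf 1\{i=j\}\frac{j!}{\lambda^j}. \tag{4}$$
A polynomial $P(\lambda)$ has an unbiased estimator $\tilde P(X)$, obtained by replacing powers with falling factorials. Expanding it in Charlier polynomials gives
$$\operatorname{Var}\tilde P(X)=\sum_{j\ge1}\frac{\lambda^jP^{(j)}(\lambda)^2}{j!}. \tag{5}$$

### 3.2 Letters in a Common Cell

Take $s$ independent variables whose laws belong to a given family, and permute them uniformly at random. Let $\mathbb P$ be the resulting law, and let $f$ be the average of the $s$ laws. Let $C_\chi=\sup E\,\chi^2(P\|EP)$, where the supremum is over all priors for $P$ on the family. Han and Niles-Weed [11, main theorem, part 1] proved that
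$$\chi^2(\mathbb P\|f^{\otimes s})\le10\sum_{l=2}^sC_\chi^l .$$

Consider the family of laws $\pi_\lambda$ with $\sqrt\lambda$ in an interval of length $\kappa\le1/12$. Then
$$C_\chi\le\sum_x\sup_\lambda\pi_\lambda(x)-1\le\tfrac12\int\|\pi_\lambda'\|_1\,d\lambda\le\tfrac12\int\lambda^{-1/2}d\lambda=\kappa .$$
Therefore, for every $s$,
$$h^2(\mathbb P,f^{\otimes s})\le11\kappa^2. \tag{6}$$

## 4 The Main Results

We prove the following.

- There are convex symmetric properties with $N_{\mathcal P}(n)\ge n^{59/56-o(1)}$ (Theorem 1).
- Every property defined by the value of a $(K,b)$-regular additive functional, with $K$ and $b$ fixed, has $N_{\mathcal P}(n)=O(n\log^4n)$, uniformly in $k$ (Theorem 2). This includes high entropy.
- The latter properties have sequential tests that need no knowledge of $n$ (Corollary 1).

## 5 A Lower Bound for Convex Properties

**Theorem 1.** *Fix $0<\xi<1/20$. For infinitely many $n$, there are an alphabet size $k=n^{4/7+o(1)}$ and a convex symmetric property $\mathcal P\subseteq\Lambda_k$ such that*
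$$N_{\mathcal P}(n)\ge n^{59/56-\xi}.$$

Since $k$ is polynomial in $n$, the theorem also excludes an overhead that is polylogarithmic in the alphabet size.

The proof places many letters very close to each of $B$ grid levels, and gives the functional a kink at every level. The deviations from a level have fixed first three moments, and a fourth moment that changes from level to level. An informed test recognizes the levels, and certifies a large value of the functional by a quartic minorant fitted to each of them. It thereby pools evidence from all levels. A universal test does not know which minorants to use. We show that it fails by choosing two priors with matching moments, a method due to [14] and [9]. The quartic minorant of $|x|$ is that of Berger's fourth moment method [6].

**Proof of Theorem 1:** Let $B\to\infty$, and set
$$\ell=\lceil\log B\rceil,\qquad \delta=B^{-1/3},\qquad M=\lceil B^{5/3}\ell^9\rceil,\qquad \Delta=\delta\ell B .$$
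The grid levels are $a_j=(\ell j)^2$ for $B<j\le2B$. Put $\nu=2M\sum_ja_j$, $n=3\nu$, and $k=BM+1$. Then
$$2M\ell^2B^3\le\nu\le8M\ell^2B^3. \tag{7}$$
Thus $n=B^{14/3+o(1)}$ and $k=n^{4/7+o(1)}$.

*The priors.* Let $r=\lceil2/\xi\rceil$. Give the point $1+i/(r+1)$ weight $2^{-r}\binom{r+1}{i}$, for $0\le i\le r+1$. The even indices and the odd indices define two probability measures on $[1,2]$. Their difference is a finite difference operator of order $r+1$, so they have the same moments up to order $r$. They give different means to $u^{-1/2}$, whose derivative of order $r+1$ has constant sign. Name them $w_0,w_1$ so that these means, $e_0$ and $e_1$, satisfy $g:=e_1-e_0>0$. The gap $g$ depends only on $\xi$.

For $\iota\in\{0,1\}$, prior $\iota$ generates a source as follows. Assign $M$ letters to each level $j$, and draw the variables $u_j\sim w_\iota$ independently. For each letter $i$ of level $j$, independently, let $Z_i=\pm\sqrt{u_j}$ with probability $1/(2u_j)$ each, and let $Z_i=0$ otherwise. Set
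$$\nu p_i=a_j+\Delta Z_i,\qquad \nu p_k=\nu/2-\Delta\sum_{i<k}Z_i .$$
For large $B$, every realization is a distribution with $p_k\ge1/4$.

*The property.* Let
$$\Phi(\lambda)=\sum_j|\lambda-a_j|,\qquad F(q)=\sum_{i=1}^k\Phi(\nu q_i).$$
Let $F_0$ be the value of $F(p)$ when all $Z_i$ are zero. Define
$$\mathcal P=\{q\in\Lambda_k:\ F(q)\le F_0+(e_0+g/4)\Delta BM\}.$$
This set is convex and symmetric.

Define the affine functions
$$A_j(\lambda)=\sum_{l<j}(\lambda-a_l)+\sum_{l>j}(a_l-\lambda),\qquad P_*(\lambda)=\sum_l(\lambda-a_l).$$
Their slopes are at most $B$ in absolute value. We have $\Phi\ge P_*$, with equality above the last level. We also have $\Phi(\lambda)\ge A_j(\lambda)+|\lambda-a_j|$, with equality when $|\lambda-a_j|\le\sqrt2\Delta$. Hence a source from either prior satisfies
$$F(p)=F_0+\Delta\sum_{i<k}|Z_i|+\Delta\sum_{i<k}s_iZ_i ,$$
with deterministic coefficients $|s_i|\le2B$.

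The $Z_i$ are centered and uncorrelated, with variance one. The last sum therefore has standard deviation at most $2B\sqrt{BM}=o(BM)$. For a letter of level $j$, $E[|Z_i|\mid u_j]=u_j^{-1/2}$, and the levels are independent. By Chebyshev's inequality, under prior $\iota$,
$$\frac{F(p)-F_0}{\Delta BM}\to e_\iota\quad\text{in probability.} \tag{8}$$

**Lemma 5.1.** *For large $B$, every realization $p$ with $F(p)\ge F_0+(e_0+3g/4)\Delta BM$ has $\mathrm{opt}_{\mathcal P}(p)\le n$.*

**Proof:** Using the values $u_j$ of this realization, put $\beta_j=\Delta\sqrt{u_j}$ and
$$Q_j(x)=\frac{3x^2}{2\beta_j}-\frac{x^4}{2\beta_j^3},\qquad P_j(\lambda)=A_j(\lambda)+Q_j(\lambda-a_j).$$
With $y=|x|/\beta_j$, we have $|x|-Q_j(x)=|x|(1-y)^2(2+y)/2$. Thus $P_j\le\Phi$ everywhere, with equality at $a_j$ and $a_j\pm\beta_j$.

The test takes two independent Poisson samples of size $\nu$, with counts $X_i$ and $X_i'$. Letter $i$ receives type $j(i)=j$ if $|\sqrt{X_i}-\ell j|<\ell/2$ for a level $j$, and type $*$ otherwise. The test computes
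$$S=\sum_i\tilde P_{j(i)}(X_i'),$$
and rejects if $S>F_0+(e_0+g/2)\Delta BM$.

Let the actual source be any $q\in\Lambda_k$, and put $\lambda_i=\nu q_i$. By (3), except with probability $2ke^{-\ell^2/16}=o(1)$, all letters satisfy $|\sqrt{X_i}-\sqrt{\lambda_i}|\le\ell/4$. Condition on such a first sample. Then $ES\le F(q)$. If $q$ is a relabeling of $p$, every letter receives its true type, and so $ES=F(p)$.

It remains to bound the variance. A letter of type $j$ has $\sqrt{\lambda_i}=O(\ell B)$ and $|\lambda_i-a_j|=O(\ell^2B)$. Hence
$$|Q_j^{(s)}(\lambda_i-a_j)|=O\big((\ell^2B)^{4-s}/\Delta^3\big),\qquad 1\le s\le4 .$$
By (5), the estimator of its quartic term has variance $O((\ell^2B)^8/\Delta^6)$. The affine terms of all letters have total variance at most $B^2\nu$. Using (7),
$$\frac{\operatorname{Var}S}{(\Delta BM)^2}=O\left(\frac{B}{\delta^2M}+\frac{(\ell/\delta)^8}{BM}\right)=O(1/\ell).$$
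By Chebyshev's inequality, the error probability tends to zero, uniformly over $\mathcal P$ and over the relabelings of $p$. The two samples together have length at most $3\nu$ with probability $1-o(1)$. $\Box$

*The universal test.* Let $T=B^{1/4-\xi}$, and consider a Poisson sample of size $T\nu$. The next lemma is proved in Appendix A.

**Lemma 5.2.** *For each level, the joint laws of its $M$ counts under the two priors are within total variation distance $O(B^{-2})$, uniformly in the level.*

Replace the count of letter $k$ by an independent variable with law $\pi_{T\nu/2}$. By (3) and (7), this changes the law of all the counts, under either prior, by at most
$$\frac{T\Delta\,E|\sum_iZ_i|}{\sqrt{T\nu/2}}\le\delta\sqrt T=o(1).$$
After the replacement, the levels and the last count are independent. Lemma 5.2 then shows that the two laws of the whole sample are within $o(1)$.

Suppose that $N_{\mathcal P}(n)\le T\nu/2$. The corresponding test can be run on this sample with probability $1-o(1)$. By (8), it accepts with probability at least $9/10-o(1)$ under prior $0$. By (8) and Lemma 5.1, it accepts with probability at most $1/10+o(1)$ under prior $1$. This is a contradiction. Therefore
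$$N_{\mathcal P}(n)>nB^{1/4-\xi}/6=n^{59/56-3\xi/14-o(1)}, \tag{9}$$
which proves the theorem. $\Box$

## 6 Upper Bounds

**Theorem 2.** *Let $\varphi$ be $(K,b)$-regular, let $n\ge2$, and put $L=\log(nb)$. There is a procedure that draws $O(n(b+L)L^3)$ samples and outputs a set $I\subseteq\mathbb R$ such that, for every $p\in\Lambda_k$, with probability at least $9/10$,*
$$F(p)\in I\subseteq\{F(q):\ q\in\Lambda_k,\ d_n(p,q)\le1/2\}. \tag{10}$$
*Consequently, for every $\mathcal S\subseteq\mathbb R$, the property $\mathcal P=\{q:F(q)\in\mathcal S\}$ satisfies*
$$N_{\mathcal P}(n)=O\big(n(b+L)L^3\big).$$
*The implied constants depend only on $K$.*

The second statement follows from the first and (1), by accepting exactly when $I$ meets $\mathcal S$. The choice $\varphi(x)=-x\log x$ and $\mathcal S=[H_0,\infty)$ answers the entropy question of [8]. The theorem applies equally to low entropy, which is not a convex property.

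As in Valiant's canonical tester [18], the procedure keeps all sources that are consistent with the data. A first sample locates the letters on the square-root scale. The alphabet is then divided into *clusters*, each confined to one narrow cell, and *spread sets*, in which no cell is dominant. The population of a cluster can be learned so well that $n$ samples cannot tell the candidates apart. On a spread set, we estimate only the mass and the contribution to $F$. Because the probabilities are spread out, a slight shift and dilation of them absorbs both estimation errors.

**Proof of Theorem 2:** Set
$$\theta=\frac1{100K^3},\qquad \varepsilon=\frac{\gamma}{(b+L)L},\qquad \omega=\sqrt{\varepsilon/n},\qquad m=\frac{C_1L}{\omega^2}.$$
Here $\gamma$ is a small constant, and $C_1$ is a large constant chosen last. Both depend only on $K$. Since $d_n$ is nondecreasing, we may assume $n\ge1/\gamma$. Then $\log(1/\omega)=O(L)$, with an absolute constant.

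*Locating the letters.* Take a Poisson sample of size $m$. Put $\hat p_i=\min\{1,X_i/m\}$ and $y_i=\sqrt{\hat p_i}$, and let
$$\mathcal B=\{q\in\Lambda_k:\ |\sqrt{q_i}-y_i|\le\theta\omega\text{ for all }i\}.$$
At most $m^3$ letters have $p_i\ge m^{-3}$, and we apply (3) to each. The probability that any other letter occurs twice is at most $1/m$. If such a letter occurs at most once, its error is at most $m^{-1/2}\le\theta\omega$. Thus
$$\Pr\{p\notin\mathcal B\}\le2m^3e^{-\theta^2C_1L}+1/m\le1/100 .$$
From now on, condition on a first sample for which $p\in\mathcal B$.

*The partition.* It is formed in three steps.

1. For $l=0,\dots,b$, the letters not yet assigned that have $|y_i-\sqrt{t_l}|\le\omega$ form a cluster. In particular, all unseen letters belong to the cluster for $l=0$.
2. Cut $(\omega,1]$ at the points $\sqrt{t_l}$ and $(1+\theta)^j\omega$. This divides the remaining letters, according to $y_i$, into $O(b+L)$ bands.
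3. In each band, as long as some closed interval of length $2\omega$ contains $y_i$ for at least half of the remaining letters, remove those letters as a new cluster. The letters left at the end, if any, form a spread set.

Empty parts are discarded. A band has at most $4/\omega^2$ letters, so it yields $O(L)$ clusters. The number of parts is therefore at most $G=O((b+L)L)$, where the constant does not depend on $\gamma$ or $C_1$. We choose $\gamma$ so that
$$676\,G\varepsilon\le1/16. \tag{11}$$

For a cluster $A$, the numbers $\sqrt{nq_i}$ with $i\in A$ and $q\in\mathcal B$ lie in a known interval of length $\kappa=3\sqrt\varepsilon\le1/12$. Write
$$f_{q,A}=\frac1{|A|}\sum_{i\in A}\pi_{nq_i}.$$
The next two lemmas are proved in Appendices B and C.

**Lemma 6.1.** *Let $A$ be a cluster. From $O(L^2/\varepsilon)$ fresh Poisson samples of size $n$, one can find a distribution $\hat f_A$ such that $|A|\,h^2(\hat f_A,f_{p,A})\le9\varepsilon$ with probability at least $1-1/(100G)$.*

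**Lemma 6.2.** *Let $R$ be a spread set. From $O(L)$ fresh Poisson samples of size $m$, one can find a set $\mathcal C_R\subseteq\mathcal B$ for which the following holds with probability at least $1-1/(100G)$. The source $p$ belongs to $\mathcal C_R$, and for every $q\in\mathcal C_R$ there is $x\in(0,1)^R$ with*
$$\sum_{R}x_i=\sum_Rq_i,\qquad \sum_R\varphi(x_i)=\sum_R\varphi(q_i),\qquad n\sum_R(\sqrt{x_i}-\sqrt{p_i})^2\le\varepsilon .$$

*The output.* Apply the lemmas to all parts, sharing the fresh samples among them. Let $\mathcal C$ consist of the sources $q\in\mathcal B$ that belong to every $\mathcal C_R$ and satisfy $|A|\,h^2(\hat f_A,f_{q,A})\le9\varepsilon$ for every cluster. Output $I=F(\mathcal C)$.

The expected number of samples is $O(nL^2/\varepsilon)=O(n(b+L)L^3)$. By Markov's inequality, a fixed budget of this order suffices with probability $99/100$. Altogether, with probability at least $96/100$, the budget suffices, $p\in\mathcal B$, and the conclusions of both lemmas hold for all parts. On this event $p\in\mathcal C$, which is the first half of (10).

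*Indistinguishability.* Let $q\in\mathcal C$. Define $q'$ to equal $q$ on the clusters, and to equal the vector $x$ of Lemma 6.2 on each spread set. Then $q'\in\Lambda_k$ and $F(q')=F(q)$. It remains to show that $d_n(p,q')\le1/2$.

Take a Poisson sample of size $n$ from $p$ or from $q'$, and permute the counts uniformly within each cluster. In both cases the resulting law is a product over the parts. For a cluster, (6) and the triangle inequality bound the Hellinger distance between the two factors by
$$2\sqrt{11}\,\kappa+\sqrt{|A|}\,h(f_{p,A},f_{q,A})\le26\sqrt\varepsilon .$$
For a spread set, (3) and Lemma 6.2 give the bound $\sqrt\varepsilon$. By (11), the two product laws are within total variation distance $1/4$.

The permuted counts determine the multiset of counts. Given this multiset, the law of the pattern does not depend on the source. Hence
$$\sum_j\pi_n(j)\,d_j(p,q')\le1/4 .$$
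Since $n$ is a median of $\pi_n$ and $d_j$ is nondecreasing, $d_n(p,q')\le1/2$. This proves (10). $\Box$

## 7 A Sequential Test

The test of Theorem 2 is given $n$. The doubling argument of [8] removes this requirement.

**Corollary 1.** *Fix $K$ and $b$, let $\mathcal P$ be as in Theorem 2, and let $0<\eta\le1/2$. There is a sequential test that ever rejects a source in $\mathcal P$ with probability at most $\eta$. Whenever $\mathrm{opt}_{\mathcal P}(p)\le n$ and $n\ge3$, it rejects $p$ after an expected number of samples*
$$O\!\left(n\log^4n\cdot\log\frac{\log n}{\eta}\right).$$

**Proof:** In round $j\ge1$, run the test for $2^j$ on $O(\log(j/\eta))$ fresh samples, and reject if the majority of the runs reject. The number of runs is chosen so that the majority errs with probability at most $\eta/(4j^2)$. Summing over $j$ gives the first claim. Once $2^j\ge n$, a round fails to reject $p$ with probability at most $1/8$. The cost of round $j$ is $O(2^jj^4\log(j/\eta))$. The expected total cost is therefore of the order of the cost of round $\lceil\log_2n\rceil$. $\Box$

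Theorem 1 also applies to sequential tests with $\eta\le1/10$. If such a test rejects every $p$ with $\mathrm{opt}_{\mathcal P}(p)\le n$ in expected time at most $t$, stopping it at time $10t$ shows that $N_{\mathcal P}(n)\le10t$.

## 8 Discussion

Theorem 2 is also a statement about estimation. On the event (10), every point of $I$ estimates $F(p)$ to within
$$\sup\{|F(q)-F(p)|:\ d_n(p,q)\le1/2\}.$$
Conversely, for any such $q$, an estimator based on the pattern of $n$ samples errs by at least $|F(q)-F(p)|/2$, with probability at least $1/4$, under $p$ or under $q$. Thus one entropy estimator meets the two-point lower bound at every source, at the cost of a factor $O(\log^4n)$ in the sample size.

The two theorems show that the number of pieces of $\varphi$ matters even under convexity. The function in Theorem 1 has $B+1$ affine pieces. By (9) and Theorem 2, the worst overhead for convex functions with $b$ affine pieces lies between $b^{1/4-o(1)}$ and $b$, up to factors polylogarithmic in $nb$. We have not determined this exponent, and we do not claim that $59/56$ or the power $4$ of the logarithm is optimal. Theorem 2 concerns sample size only, and its procedure is not claimed to run in polynomial time.

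## 9 Summary and Conclusions

We studied the price of not knowing the source when testing a symmetric property. For entropy and the other standard additive functionals, the price is at most a factor $O(\log^4n)$, for every source and every alphabet size. For general convex symmetric properties it can be polynomial. This settles both questions on symmetric properties raised in [8].

## Appendix A – Proof of Lemma 5.2

Fix a level $j$. Put $\mu=Ta_j$, $v=T\Delta$, and $\zeta=v^2/\mu$. Then $\zeta\le T\delta^2=o(1)$. Given $u_j=u$, the $M$ counts are i.i.d. with law
$$f_u=\Big(1-\frac1u\Big)\pi_\mu+\frac{\pi_{\mu+v\sqrt u}+\pi_{\mu-v\sqrt u}}{2u}=\pi_\mu+\sum_{s\ge1}\frac{u^{s-1}v^{2s}}{(2s)!}\,\pi_\mu^{(2s)} .$$
By (4), the series defines an entire function of $u\in\mathbb C$ with values in $\ell^1$, and $\sum_xf_u(x)=1$.

We first compare $f_1$ with $\pi_\mu$. The ratios
$$\pi_{\mu\pm v}(x)/\pi_\mu(x)=e^{\mp v}(1\pm v/\mu)^x$$
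are increasing and decreasing in $x$, respectively. Since $v/\mu\le1/2$, both are at least $e^{-\zeta}$ at $x=\mu$. At every $x$, one of them is therefore at least $e^{-\zeta}$. Hence $f_1\ge\pi_\mu/3$ for large $B$.

Let $\rho=B^\xi$, so that $\rho\zeta\le1$. For complex $|u|\le\rho$, orthogonality in (4) gives
$$\sum_x\frac{|f_u(x)|^2}{f_1(x)}-1=\sum_x\frac{|f_u(x)-f_1(x)|^2}{f_1(x)}\le3\sum_{s\ge2}\frac{4\rho^{2s-2}\zeta^{2s}}{(2s)!}\le\rho^2\zeta^4 .$$
Moreover, $M\rho^2\zeta^4\le2\ell^9B^{-2\xi}\le1$ for large $B$. By the Cauchy–Schwarz inequality,
$$\|f_u^{\otimes M}\|_1\le(1+\rho^2\zeta^4)^{M/2}\le2 .$$

Write $f_u^{\otimes M}=\sum_{s\ge0}c_su^s$. Cauchy's estimate gives $\|c_s\|_1\le2\rho^{-s}$. The measures $w_0$ and $w_1$ are supported in $[1,2]$ and have equal moments up to order $r$. Therefore
$$\Big\|\int f_u^{\otimes M}\,d(w_1-w_0)(u)\Big\|_1\le\sum_{s>r}4\,(2/\rho)^s=O(B^{-\xi(r+1)})=O(B^{-2}).\qquad\Box$$

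## Appendix B – Proof of Lemma 6.1

We cover the possible mixtures by a small net, using local moments as in [10]. We then choose a net point by a tournament in the manner of Le Cam and Birgé [7], with the statistic of [16].

*The net.* Let $s=|A|$, and let $[\lambda_-,\lambda_+]$ be the known range of the means, so that $\sqrt{\lambda_+}-\sqrt{\lambda_-}\le\kappa$. Consider vectors $\lambda\in[\lambda_-,\lambda_+]^A$ with $\sum_i\lambda_i\le n$, and their mixtures $f_\lambda=s^{-1}\sum_i\pi_{\lambda_i}$. Put
$$z=\max\{1,\sqrt{\lambda_-}\},\qquad v_i=(\lambda_i-\lambda_-)/z,\qquad M_j(\lambda)=\sum_iv_i^j .$$
Then $0\le v_i\le3\kappa\le1/4$, and so $0\le M_j(\lambda)\le n4^{1-j}$ for $j\ge1$.

By (4) and the Cauchy–Schwarz inequality, $\|\pi^{(j)}_{\lambda_-}\|_1\le2^j\sqrt{j!}\,z^{-j}$. A Taylor expansion at $\lambda_-$ thus gives
$$s\|f_\lambda-f_{\lambda'}\|_1\le\sum_{j\ge1}\frac{2^j}{\sqrt{j!}}\,|M_j(\lambda)-M_j(\lambda')| .$$
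The terms with $j>D$ sum to at most $4n2^{-D}$, and the series $\sum_j2^j/\sqrt{j!}$ converges.

Quantize the first $D=O(\log(n/\varepsilon))$ moments with a step equal to a small constant times $\varepsilon$. Keep one mixture from each occupied box. This gives a net of $e^{O(L^2)}$ distributions, regardless of $s$. It contains a point $f^*$ with $\|f^*-f_{p,A}\|_1\le\varepsilon/s$.

*The tournament.* For net points $f,f'$, define
$$\phi_{f,f'}=\frac{f-f'}{f+f'},\qquad \tau(f,f')=\sum_x\frac{(f(x)-f'(x))^2}{f(x)+f'(x)}\ \ge\ h^2(f,f'),$$
with $0/0=0$. Then $|\phi_{f,f'}|\le1$, $E_f\phi_{f,f'}=\tau/2$, and $E_f\phi_{f,f'}^2\le\tau$.

Take $T$ Poisson samples of size $n$. Say that $f$ *beats* $f'$ if the sum of $\phi_{f,f'}$ over the $Ts$ counts in $A$ is positive. Call the pair *far* if $s\tau(f,f')\ge4\varepsilon$.

If $f'$ is far from $f^*$, then under $f_{p,A}$ the function $\phi_{f^*,f'}$ has mean at least $\tau/4$ and second moment at most $5\tau/4$. The $Ts$ counts are independent, and their average law is $f_{p,A}$. The sum therefore has mean at least $Ts\tau/4$ and variance at most $5Ts\tau/4$. By Bernstein's inequality, $f^*$ fails to beat $f'$ with probability at most $e^{-T\varepsilon/12}$.

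Since $\log G=O(L)$, some $T=O(L^2/\varepsilon)$ ensures that $f^*$ beats all points far from it with probability at least $1-1/(100G)$. Let $\hat f_A$ be any net point that beats all points far from it. Two points cannot beat each other, so $\hat f_A$ is not far from $f^*$. Hence
$$\sqrt s\,h(\hat f_A,f_{p,A})\le2\sqrt\varepsilon+\sqrt\varepsilon .\qquad\Box$$

## Appendix C – Proof of Lemma 6.2

Sums and Euclidean norms are over $R$. Define
$$c=\frac1{|R|}\sum\hat p_i,\qquad W=\sum(\hat p_i-c)^2,\qquad \sigma=\sqrt{cW/m}.$$

*Geometry of a spread set.* We have $c>\omega^2$, and more than half of the letters satisfy $|y_i-\sqrt c|>\omega$. Therefore
$$W\ge\frac{c\,\omega^2|R|}2,\qquad \sigma\ge\frac{c\sqrt{|R|}}m\sqrt{\frac{C_1L}2}. \tag{C.1}$$
Since $R$ lies in one band, every $q\in\mathcal B$ satisfies $|q_i-c|\le5\theta c$ and $|q_i-\hat p_i|\le3\theta\omega\sqrt c$ on $R$. In particular, $c|R|\le2$ and $\|p-\hat p\|\le\sqrt W/2$. If $\bar p$ is the mean of the $p_i$ on $R$, it follows that
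$$W/4\le\sum(p_i-\bar p)^2\le\sum(p_i-c)^2\le9W/4. \tag{C.2}$$

Let $\varphi_R$ be the $K$-regular function that agrees with $\varphi$ on the piece containing the band. Apply Grönwall's inequality to (2) with $j=3$. Either $\varphi_R$ is affine, or $\varphi_R''$ never vanishes and
$$\big|\log(\varphi_R''(x)/\varphi_R''(c))\big|\le6K^3|\log(x/c)| .$$
Assume the latter for now, and put
$$\psi(x)=\frac{\varphi_R(x)-\varphi_R(c)-\varphi_R'(c)(x-c)}{\varphi_R''(c)},\qquad U(x)=\sum\psi(x_i).$$
Then $\psi(c)=\psi'(c)=0$, and $1/2\le\psi''\le2$ on $J=[(1-6\theta)c,(1+6\theta)c]$.

*Estimation.* Let $P$ be the Taylor polynomial of $\psi$ at $c$ of degree $D=\lceil\log_2(2m)\rceil$. By (2) and the Lagrange remainder, $|P-\psi|\le c^22^{-D}$ on $J$. For $x\in J$ and $j\ge2$,
$$|P^{(j)}(x)|\le K^jj!\,c^{2-j}\sum_{l\ge0}\binom{j+l}{l}(6K\theta)^l\le2(2K)^jj!\,c^{2-j}.$$
In particular, $|P'(x)|\le16K^2|x-c|$.

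Estimate $\sum P(p_i)$ without bias from a Poisson sample of size $m$. As an estimator of $U(p)$, this has bias at most $|R|c^22^{-D}\le c/m$. By (5) and (C.2), its variance is at most
$$O(cW/m)+4|R|c^4\sum_{j=2}^Dj!\Big(\frac{8K^2}{mc}\Big)^j=O\Big(\frac{cW}m+\frac{c^2|R|}{m^2}\Big).$$
Here we used $mc\ge C_1L\ge16K^2D$, which holds for large $C_1$. By (C.1), the mean squared error is $O(\sigma^2)$. The empirical mass of $R$ is unbiased, with variance at most $2c|R|/m$.

Let $\hat U$ and $\hat w$ be the medians of these two estimators over $O(L)$ independent samples. Define
$$\mathcal C_R=\Big\{q\in\mathcal B:\ |U(q)-\hat U|\le C_2\sigma,\ \ \Big|\sum q_i-\hat w\Big|\le C_2\sqrt{c|R|/m}\Big\}.$$
By Chebyshev's and Hoeffding's inequalities, $p\in\mathcal C_R$ with probability at least $1-1/(100G)$. The constant $C_2$ depends only on $K$, and not on $C_1$.

*Matching.* Suppose that $p,q\in\mathcal C_R$. Put $d=|R|^{-1}\sum(q_i-p_i)$, so that $|d|\sqrt{|R|}\le2C_2\sqrt{c/m}$. With $C_3=8(8C_2+1)$, consider
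$$x_i(t)=p_i+d+t(p_i-\bar p),\qquad |t|\le t_*:=C_3\sigma/W .$$
Each $x(t)$ has the same mass as $q$ on $R$. Let $C_4=4C_2^2+9C_3^2/4$. By (C.1) and (C.2), for large $C_1$,
$$\|x(t)-p\|^2\le C_4\,c/m\le\min\{\theta^2\omega^2c,\ \sigma\}. \tag{C.3}$$
Thus $x_i(t)\in J$, and
$$\sum\big(\sqrt{x_i(t)}-\sqrt{p_i}\big)^2\le\theta^2\omega^2\le\varepsilon/n .$$
Also, $|\sqrt{x_i(t)}-y_i|\le2\theta\omega$. By Step 1 of the partition, $x_i(t)$ and $q_i$ lie in the same open piece as $\hat p_i$.

By Taylor's formula and (C.3),
$$U(x(t))-U(p)=t\sum\psi'(p_i)(p_i-\bar p)+d\sum\psi'(p_i)+E(t),\qquad 0\le E(t)\le\sigma .$$
Since $\psi''\ge1/2$ on $J$, the coefficient of $t$ satisfies
$$\sum\big(\psi'(p_i)-\psi'(\bar p)\big)(p_i-\bar p)\ge W/8 .$$
Since $|\psi'(p_i)|\le2|p_i-c|$, the second term is at most $6C_2\sigma$ in absolute value.

It follows that $U(x(t_*))\ge U(p)+2C_2\sigma$ and $U(x(-t_*))\le U(p)-2C_2\sigma$. As $|U(q)-U(p)|\le2C_2\sigma$, some $t$ gives $U(x(t))=U(q)$. Equality of the masses and of $U$ yields $\sum\varphi(x_i(t))=\sum\varphi(q_i)$.

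If $\varphi_R$ is affine, omit the constraint on $U$ from $\mathcal C_R$ and take $t=0$. Equality of the masses is then sufficient. $\Box$
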